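\documentclass[10pt, a4paper]{amsart}

\usepackage{mathrsfs, amsmath, amsthm, amssymb}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mod}{\mathbf{Mod}}
\DeclareMathOperator{\QCoh}{\mathbf{QCoh}}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\ca}[1]{\mathscr{#1}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\mm}{\widetilde{\mathfrak{m}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\title{Uniqueness of fiber functors over an arbitrary base ring}
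\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the local existence and uniqueness of fiber functors on a weakly Tannakian category over an arbitrary commutative ring $R$. The condition involves only the unit object $O$: its quotients must be the objects $O/IO$ for ideals $I \subseteq R$, and these must have endomorphism ring $R/I$. Over a field this recovers theorems of Deligne and Sch\"appi.

The same condition characterizes gerbes among the stacks presented by flat Hopf algebroids, without any resolution property, provided that $R$ is noetherian or that the stack has enough finitely presentable sheaves. We show by a counterexample that the criterion can fail when neither hypothesis holds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section:introduction}

A Tannakian category over a field $k$ is the category of coherent sheaves on a gerbe. The difficult part of this theorem of Deligne \cite{DELIGNE} is the local uniqueness of fiber functors. Building on \cite[\S 5]{DELIGNE_SS}, Sch\"appi gave an elementary proof of it, and showed that rigidity need not be assumed: a weakly Tannakian category with simple unit object is already Tannakian \cite[Theorem~4.1.1]{SCHAEPPI}. In geometric terms, let $X$ be the stack presented by a flat Hopf algebroid over $k$, and suppose that vector bundles generate $\QCoh(X)$. If the structure sheaf $O$ is simple and $\End(O)=k$, then $X$ is a gerbe.

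This statement has two restrictions, namely that the base is a field and that there are enough vector bundles. In this note we examine both. Let $X$ be presented by a flat Hopf algebroid over a commutative ring $R$. We call $O$ \emph{$R$-simple} if all its subobjects have the form $IO$ for an ideal $I \subseteq R$, and $\End(O/IO)=R/I$ for all $I$. Our main result is the equivalence
\[
X \text{ is a gerbe over } R \quad \Longleftrightarrow \quad O \text{ is $R$-simple}.
\]
We prove it for \emph{every} $X$ when $R$ is noetherian (Theorem~\ref{thm:noetherian}), and for \emph{every} $R$ when finitely presentable sheaves generate $\QCoh(X)$ (Theorem~\ref{thm:general}). The second case includes all weakly Tannakian categories over all commutative rings (Corollary~\ref{cor:fiber_functors}). The equivalence does not hold without any hypothesis: Theorem~\ref{thm:counterexample} gives a counterexample over a non-noetherian $\Q$-algebra.

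The closest earlier results over rings concern group schemes. Duong and Hai \cite{DUONG_HAI} develop neutral Tannaka duality over Dedekind rings, including the torsor of isomorphisms between two fiber functors. Hai, Nguyen and dos Santos \cite[Theorems~7.1 and 7.2]{HNS} characterize faithfully flat homomorphisms of flat affine group schemes over noetherian rings, by means of a fiber criterion for flatness. Our passage from fields to noetherian rings is a fiber criterion of the same kind. Corollary~\ref{cor:morphisms} extends their Theorem~7.2 to stacks and to non-noetherian bases, while our counterexample shows that their Theorem~7.1 fails over general rings. Over fields, the theory has been extended in another direction, to tensor categories beyond the Tannakian ones; see \cite{CEOP} for scalar extension and \cite{COULEMBIER_SHERMAN} for simple commutative algebras. All categories arising there are generated by objects with duals.

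We collect the facts we need about Hopf algebroids and $R$-simple unit objects in \S \ref{section:background}. In \S \ref{section:noetherian} we show that every orbit of a flat affine groupoid is flat over its closure, and we deduce the noetherian case. Over other rings, flatness cannot be tested on fibers. In \S \ref{section:arbitrary} we replace this test by an induction on the length of the fibers of a fixed sheaf, and we then give the counterexample and two applications.

\section{Background}\label{section:background}

\subsection{Hopf algebroids and gerbes}\label{section:hopf_algebroids}

All rings and algebras are commutative. We fix a ring $R$, and undecorated tensor products are taken over $R$. A \emph{flat Hopf algebroid} $(A,\Gamma)$ is a groupoid in affine $R$-schemes whose source and target maps $s,t \colon A \rightarrow \Gamma$ are flat. They are then faithfully flat, since they have a retraction. We call the associated fpqc-stack $X$ a \emph{geometric stack}. These are the stacks with affine diagonal which admit a faithfully flat morphism from an affine scheme.

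We identify $\QCoh(X)$ with the category of comodules, that is, of $A$-modules $M$ with an isomorphism $M \otimes_{A,s} \Gamma \cong M \otimes_{A,t} \Gamma$ satisfying the cocycle condition. Kernels and colimits are computed in $\Mod_A$. The unit object $O$ is $A$, and its subobjects are the \emph{invariant} ideals, those $J$ with $s(J)\Gamma=t(J)\Gamma$. We write $H^0(M)=\Hom(O,M)$. A comodule is called finitely generated or finitely presentable if its underlying $A$-module is so. We say that $X$ has \emph{enough finitely presentable sheaves} if every comodule is a quotient of a direct sum of finitely presentable ones. If these can be chosen projective over $A$, then $X$ is an \emph{Adams stack}.

For an $R$-algebra $R'$, the base change $X_{R'}$ is presented by $(A \otimes R', \Gamma \otimes R')$, and $\QCoh(X_{R'})$ is the category of $R'$-module objects in $\QCoh(X)$. Every such object $M$ is a quotient of $M \otimes R'$. Hence $X_{R'}$ has enough finitely presentable sheaves if $X$ does.

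Let $\ca{A}$ be a finitely cocomplete symmetric monoidal $R$-linear category with right exact tensor product, such that $\Ind(\ca{A})$ is abelian. A \emph{tensor functor} will mean a right exact symmetric strong monoidal $R$-linear functor. A \emph{fiber functor} over an $R$-algebra $C$ is a tensor functor $\ca{A} \rightarrow \Mod_C^{\fp}$ whose extension to ind-objects is faithful and exact. The category $\ca{A}$ is \emph{weakly Tannakian} if it has a fiber functor and each of its objects is a quotient of one with a dual. We use the following theorem only to translate our results into this language.

\begin{thm}[{\cite[Theorem~1.6]{SCHAEPPI_IND}, \cite[Theorem~1.3.3]{SCHAEPPI_STACKS}}]\label{thm:duality}
Up to equivalence, the weakly Tannakian categories over $R$ are the categories $\QCoh_{\fp}(X)$ for Adams stacks $X$ over $R$. For such $X$, pullback identifies $X(C)$ with the groupoid of tensor functors $\QCoh_{\fp}(X) \rightarrow \Mod_C^{\fp}$.
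\end{thm}

Here $\Ind\bigl(\QCoh_{\fp}(X)\bigr) \simeq \QCoh(X)$, and fiber functors correspond to faithfully flat morphisms $\Spec C \rightarrow X$.

For an $A$-module $N$, let $N^{\natural}=N \otimes_{A,s} \Gamma$ be the cofree comodule, on which $A$ acts through $t$. A \emph{point} is an $R$-algebra homomorphism $x \colon A \rightarrow K$. We write $M_x=M \otimes_A K$, and we call
\[
B(x)=K^{\natural}=K \otimes_{A,s} \Gamma
\]
the \emph{orbit algebra} of $x$. It classifies the arrows with source $x$, and it is faithfully flat over $K$. We regard it as an $A$-algebra through $t$. The structure map $A \rightarrow B(x)$ is a morphism of comodules.

\begin{lemma}\label{lemma:tor}
Let $x \colon A \rightarrow K$ be a point and put $B=B(x)$. For comodules $M$, $A$-modules $N$ and $i \geq 0$, there are natural isomorphisms
\begin{align}
\Tor_i^A(M,B) &\cong \Tor_i^A(M,K) \otimes_K B, \label{eqn:homogeneous} \\
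\Tor_i^A(N^{\natural},K) &\cong \Tor_i^A(N,B), \label{eqn:cofree}
\end{align}
the first of which is $B$-linear.
\end{lemma}

\begin{proof}
By flat base change along $t$, the left hand side of \eqref{eqn:homogeneous} is
\[
\Tor_i^{\Gamma}(M \otimes_{A,t} \Gamma,B) \cong \Tor_i^{\Gamma}(M \otimes_{A,s} \Gamma,B).
\]
By flat base change along $s$, this is $\Tor_i^A(M,B)$ formed with respect to the composite $A \rightarrow K \rightarrow B$. Since $B$ is flat over $K$, we obtain \eqref{eqn:homogeneous}.

If $F$ is a free resolution of $N$, then $F^{\natural}$ is a flat resolution of $N^{\natural}$. Inversion of arrows identifies $(F^{\natural})_x$ with $F \otimes_A B$, which gives \eqref{eqn:cofree}.
\end{proof}

The stack $X$ is a \emph{gerbe over $R$} if it has an object over some faithfully flat $R$-algebra, and any two objects of $X(C)$ become isomorphic over some faithfully flat $C$-algebra. We include a proof of the following standard description.

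\begin{lemma}\label{lemma:gerbe}
The following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is a gerbe over $R$;
\item[(ii)] $R \rightarrow A$ and $A \otimes A \rightarrow \Gamma$ are faithfully flat.
\end{enumerate}
If $x \colon A \rightarrow R$ is a point, they are also equivalent to:
\begin{enumerate}
\item[(iii)] $B=B(x)$ is faithfully flat over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every object of $X$ comes locally from a point, and two points with values in $C$ become isomorphic over $C \otimes_{A \otimes A} \Gamma$. Thus (ii) implies (i). Condition (i) is stable under base change, and (ii) can be checked after a faithfully flat base change. We may therefore assume that $x$ exists and prove (i) $\Rightarrow$ (iii) $\Rightarrow$ (ii).

Assume (i). The points $\id_A$ and $A \rightarrow R \rightarrow A$ become isomorphic over a faithfully flat $A$-algebra $C$. Hence $M \otimes_A C \cong M_x \otimes C$, naturally in the comodule $M$. Taking $M=L \otimes B$ for a variable $R$-module $L$, we see that $B_x \otimes C$ is faithfully flat over $R$. The identity arrow of $x$ makes $R$ a direct summand of $B_x$, so $C$ is faithfully flat over $R$ as well. Taking $M=N^{\natural}$ and using \eqref{eqn:cofree}, we see that $N \mapsto (N \otimes_A B) \otimes C$ is faithful and exact. This proves (iii).

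Assume (iii). Then $A$ is faithfully flat over $R$ because $B$ is, and $B_x$ is faithfully flat over $R$ by base change. The $B \otimes B$-algebra $\Gamma \otimes_{A \otimes A} (B \otimes B)$ classifies diagrams $x \rightarrow y \rightarrow z \leftarrow x$. Such a diagram amounts to its two outer arrows and an automorphism of $x$, so this algebra is $B \otimes B \otimes B_x$. Now (ii) follows by descent along $A \otimes A \rightarrow B \otimes B$.
\end{proof}

\subsection{Relatively simple unit objects}\label{section:simple}

Over a field, the next condition says that $O$ is simple and has only scalar endomorphisms.

\begin{dfn}\label{dfn:simple}
The unit object $O$ is \emph{$R$-simple} if every subobject of $O$ equals $IO$ for some ideal $I \subseteq R$, and the canonical map $R/I \rightarrow \End(O/IO)=H^0(O/IO)$ is bijective for every ideal $I \subseteq R$.
\end{dfn}

The last assertion of the following proposition is a version over rings of \cite[Proposition~2.2.2]{SCHAEPPI}.

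\begin{prop}\label{prop:simple}
The unit object is $R$-simple if and only if the functor
\[
-\otimes O \colon \Mod_R \rightarrow \QCoh(X)
\]
is fully faithful and its essential image is closed under subobjects. In this case $A$ is faithfully flat over $R$, and the unit object of $X_{R'}$ is $R'$-simple for every $R$-algebra $R'$.
\end{prop}

\begin{proof}
Suppose that the functor has the stated properties. Then $\End(O/IO)=R/I$. A subobject of $O$ is the image of a morphism $L \otimes O \rightarrow O$ induced by some $L \rightarrow R$, so it has the form $IO$.

Conversely, let $O$ be $R$-simple. In particular $R \subseteq A$. We first show that $L \rightarrow H^0(L \otimes O)$ is surjective for finitely generated $L$, by induction on the number of generators. Let $l$ be one of the generators. The kernel of $L \otimes O \rightarrow (L/Rl) \otimes O$ is the image of $l \colon O \rightarrow L \otimes O$. This is some $O/IO$, so its global sections are the $R$-multiples of $l$. Together with the inductive hypothesis for $L/Rl$, this proves the claim.

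Next we show by induction on $n$ that a subobject $K \subseteq O^n$ is generated by $K \cap R^n$. The subobject $K'=K \cap O^{n-1}$ is generated by $L'=K' \cap R^{n-1}$, and the last projection identifies $K/K'$ with some $IO$. Thus $K/K'$ is generated by global sections. These are global sections of $O^n/K'=(R^n/L') \otimes O$, so they lift to $R^n$, and the lifts lie in $K$.

Applied to the kernel of a morphism $(r_1,\ldots,r_n) \colon O^n \rightarrow O$, this is the equational criterion for flatness of $A$ over $R$. Moreover $A/IA \neq 0$ for proper ideals $I$, so $A$ is faithfully flat. Hence $L \rightarrow H^0(L \otimes O)$ is bijective for finitely generated $L$, and for all $L$ by passage to filtered colimits. This means that $-\otimes O$ is fully faithful. Writing $L$ as a quotient of a free module, we also see from the previous paragraph that each subobject of $L \otimes O$ equals $L' \otimes O$ for a submodule $L' \subseteq L$.

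Finally, if $L$ is an $R'$-module and the subobject $L' \otimes O$ is stable under $R'$, then so is $L'=H^0(L' \otimes O)$. Both properties of the functor thus pass to $X_{R'}$.
\end{proof}

\begin{prop}\label{prop:necessary}
If $X$ is a gerbe over $R$, then $O$ is $R$-simple.
\end{prop}

\begin{proof}
We use Lemma~\ref{lemma:gerbe}(ii). If $J$ is invariant, then the ideals $J \otimes A$ and $A \otimes J$ of $A \otimes A$ have the same extension to $\Gamma$, so they coincide. By faithfully flat descent, $J=IA$ for an ideal $I \subseteq R$. For any $I$, the module $H^0(O/IO)$ is the equalizer of $s$ and $t$ modulo $I$. This agrees with the equalizer of the two maps $A/IA \rightarrow (A \otimes A)/I(A \otimes A)$, which is $R/I$.
\end{proof}

\section{Noetherian base rings}\label{section:noetherian}

\subsection{Flatness of orbits}\label{section:orbits}

The arguments of \cite[\S 5]{DELIGNE_SS} and \cite{SCHAEPPI} use exterior powers of finitely presentable sheaves, and a general geometric stack may have too few such sheaves. We apply determinants to the underlying modules instead, through a classical consequence of Cramer's rule.

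\begin{lemma}\label{lemma:cramer}
Let $A$ be a non-zero ring and let $M$, $N$ be $A$-modules. Then every element of $\Tor_1^A(M,N)$ is annihilated by a non-zero element of $A$.
\end{lemma}

\begin{proof}
Since $\Tor$ commutes with filtered colimits, we may assume that $M$ is the cokernel of a matrix $\varphi \colon A^q \rightarrow A^p$, and that $\varphi \neq 0$. Choose a non-zero minor $a$ of $\varphi$ of the largest possible size $r$. Let $\psi \colon A^p \rightarrow A^q$ be the adjugate of the corresponding submatrix, extended by zero. Each entry of $a\varphi-\varphi\psi\varphi$ is either zero or, up to sign, a minor of size $r+1$. Hence $(a-\varphi\psi)\varphi=0$.

It follows that $a-\varphi\psi$ induces a map $M \rightarrow A^p$, whose composite with the projection to $M$ is multiplication by $a$. Therefore $a$ annihilates $\Tor_1^A(M,N)$.
\end{proof}

For the action of an affine group scheme over a field, the next result is the flatness of a commutative Hopf algebra over its coideal subalgebras, due to Masuoka and Wigner \cite{MASUOKA_WIGNER}.

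\begin{thm}\label{thm:orbit}
Let $(A,\Gamma)$ be a flat Hopf algebroid and let $x \colon A \rightarrow K$ be a point with values in a field. Then $B(x)$ is flat over the image of $A \rightarrow B(x)$.
\end{thm}

\begin{proof}
Put $B=B(x)$. The kernel $J$ of $A \rightarrow B$ is invariant, and $x(J)=0$ since $x$ factors through $B$ by way of the identity arrow. Passing to $(A/J,\Gamma/J\Gamma)$ does not change $B$, so we may assume that $A \subseteq B$.

For a comodule $M$, the $B$-module $\Tor_1^A(M,B)$ is free by \eqref{eqn:homogeneous}. A basis element would have zero annihilator in $A$, contradicting Lemma~\ref{lemma:cramer}. Thus $\Tor_1^A(M,K)=0$ for every comodule $M$. By \eqref{eqn:cofree}, $\Tor_1^A(N,B)=0$ for every $A$-module $N$.
\end{proof}

\subsection{The characterization of gerbes}\label{section:noetherian_proof}

We can now dispense with all finiteness conditions on the stack.

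\begin{thm}\label{thm:noetherian}
A geometric stack over a noetherian ring $R$ is a gerbe over $R$ if and only if its unit object is $R$-simple.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:necessary}, we only have to show that $X$ is a gerbe if $O$ is $R$-simple.

Suppose first that $R$ is a field. By Proposition~\ref{prop:simple} and Lemma~\ref{lemma:gerbe}, we may extend scalars to a residue field of $A$ and so assume that there is a point $x \colon A \rightarrow R$. For every point $y \colon A \rightarrow K$ with values in a field, the map $A \rightarrow B(y)$ is injective, because $O$ is simple. In particular $B=B(x)$ is flat over $A$ by Theorem~\ref{thm:orbit}. Hence $B$ embeds in
\[
B(y) \otimes_A B \cong B(y)_x \otimes B \cong (K \otimes_A B) \otimes B,
\]
where we have used Lemma~\ref{lemma:tor} for $i=0$. So $K \otimes_A B \neq 0$ for all $y$. Thus $B$ is faithfully flat over $A$, and $X$ is a gerbe.

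Now let $R$ be noetherian and put $D=A \otimes A$. By Proposition~\ref{prop:simple}, the algebras $A$, $D$ and $\Gamma$ are faithfully flat over $R$. By the case of fields, $\Gamma \otimes \kappa(\pp)$ is faithfully flat over $D \otimes \kappa(\pp)$ for every prime $\pp \subseteq R$ with residue field $\kappa(\pp)$. It remains to show that $\Gamma$ is flat over $D$.

Let $\ca{N}$ be the class of $D$-modules $N$ with $\Tor_i^D(N,\Gamma)=0$ for all $i \geq 1$. It is closed under extensions, filtered colimits and kernels of epimorphisms. It contains all $D \otimes \kappa(\pp)$-modules, since a free resolution of $\Gamma$ over $D$ stays exact after tensoring with $\kappa(\pp)$.

Suppose that $\ca{N}$ does not contain all modules. Let $I$ be maximal among the ideals of $R$ which annihilate some $N \notin \ca{N}$. If $rr' \in I$ with $r,r' \notin I$, then $rN$ and $N/rN$ lie in $\ca{N}$, which is impossible. So $I$ is prime. The kernel and cokernel of $N \rightarrow N \otimes \kappa(I)$ are directed unions of modules annihilated by ideals strictly containing $I$. They therefore lie in $\ca{N}$, as does $N \otimes \kappa(I)$. This forces $N \in \ca{N}$, a contradiction.
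\end{proof}

\section{Arbitrary base rings}\label{section:arbitrary}

\subsection{Uniqueness of fiber functors}\label{section:uniqueness}

This subsection is devoted to the following theorem, in which nothing is assumed about the base ring.

\begin{thm}\label{thm:general}
Let $R$ be any commutative ring, and let $X$ be a geometric stack over $R$ with enough finitely presentable sheaves. Then $X$ is a gerbe over $R$ if and only if its unit object is $R$-simple.
\end{thm}

Before turning to the proof, we spell out what this says about fiber functors.

\begin{cor}\label{cor:fiber_functors}
For a weakly Tannakian category $\ca{A}$ over any commutative ring $R$, the following are equivalent:
\begin{enumerate}
\item[(i)] The unit object of $\Ind(\ca{A})$ is $R$-simple.
\item[(ii)] There is a fiber functor over a faithfully flat $R$-algebra, and any two fiber functors over an $R$-algebra $C$ become isomorphic over a faithfully flat $C$-algebra.
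\end{enumerate}
In this case, any two tensor functors $\ca{A} \rightarrow \Mod_C^{\fp}$ become isomorphic over a faithfully flat $C$-algebra.
\end{cor}

\begin{proof}
Write $\ca{A} \simeq \QCoh_{\fp}(X)$ as in Theorem~\ref{thm:duality}. If (i) holds, then $X$ is a gerbe. In view of Lemma~\ref{lemma:gerbe}, this gives (ii) and the last assertion.

If (ii) holds, we can choose a presentation $(A,\Gamma)$ with $A$ faithfully flat over $R$. The two points $A \rightarrow A \otimes A$ then define fiber functors, so they are locally isomorphic. Every pair of objects of $X$ is locally a base change of this pair. Thus $X$ is a gerbe, and (i) follows.
\end{proof}

In the proof of Theorem~\ref{thm:general} we will reduce to the following situation, which we assume in Lemmas~\ref{lemma:torsion}--\ref{lemma:step} and Proposition~\ref{prop:tame}.
\begin{itemize}
\item[$(\ast)$] The unit object is $R$-simple, there are enough finitely presentable sheaves, a point $x \colon A \rightarrow R$ is given, and all residue fields $\kappa(\pp)$ of $R$ are algebraically closed.
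\end{itemize}
These conditions pass to quotients and localizations of $R$.

Let $\kappa=\kappa(\pp)$. By Theorem~\ref{thm:noetherian}, the stack $X_{\kappa}$ is a gerbe. Lemma~\ref{lemma:gerbe}(iii) and \eqref{eqn:homogeneous} show that $M \mapsto M_x$ is faithful and exact on $\QCoh(X_{\kappa})$. They also show that $M$ is projective of constant rank $\dim M_x$ over $A \otimes \kappa$ whenever this dimension is finite. Such an $M$ has length at most $\dim M_x$, and if it is simple, then $\End(M)=\kappa$.

We call a comodule $M$ \emph{acyclic} if $\Tor_i^A(M,R)=0$ for all $i \geq 1$, and \emph{tame} if all its subquotients in $\QCoh(X)$ are acyclic. By \eqref{eqn:cofree}, our task is to show that all comodules are tame. We will use three elementary facts.
\begin{enumerate}
\item[(a)] Tame comodules are closed under subquotients and extensions. They are also closed under direct sums, and so under colimits, because $\Tor$ commutes with directed unions. In particular, $\Tor_i^R(L,M)$ is tame for every $R$-module $L$ if $M$ is tame. If $M/IM$ and $M/JM$ are tame for ideals $I,J \subseteq R$, then so is $M/IJM$, since $IM/IJM$ is a quotient of a direct sum of copies of $M/JM$.
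\item[(b)] A comodule annihilated by $I \subseteq R$ is tame on $X$ if and only if it is tame on $X_{R/I}$. Indeed, $A$ is flat over $R$, so a free resolution of $R$ over $A$ stays exact modulo $I$.
\item[(c)] If the comodule $P$ is flat over $A$, then $L \otimes P$ is acyclic for every $R$-module $L$, since $\Tor_i^A(L \otimes P,R) \cong \Tor_i^R(L,P_x)$.
\end{enumerate}
The analogue of (b) for localization is not formal, because a comodule on $X_{R[1/a]}$ acquires more subobjects when it is viewed on $X$. The next three lemmas deal with this. Tameness always refers to $X$.

\begin{lemma}\label{lemma:torsion}
Let $V$ be a finitely presentable comodule and let $a \in R$. If $V/aV$ is tame and $V[1/a]$ is projective over $A[1/a]$, then the kernel and the cokernel of $V \rightarrow V[1/a]$ are tame.
\end{lemma}

\begin{proof}
All the comodules $V/a^kV$ are tame, and the cokernel is a colimit of these. Let $T$ be the kernel, and let $\mathfrak{t}$ be the kernel of $R \rightarrow R[1/a]$. For $r \in \mathfrak{t}$, the comodule $rV$ is a quotient of some $V/a^kV$. Hence $\mathfrak{t}V$ is tame.

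Since $V$ is finitely presentable and $V[1/a]$ is projective, multiplication by some $a^k$ on $V$ factors $A$-linearly through a free module $A^q$. The first factor sends $T$ into the kernel of $A^q \rightarrow A[1/a]^q$, which is $\mathfrak{t}A^q$ by flatness. Thus $T \cap a^kV=a^kT \subseteq \mathfrak{t}V$. So $T$ is an extension of a subobject of $V/a^kV$ by a subobject of $\mathfrak{t}V$.
\end{proof}

\begin{lemma}\label{lemma:content}
Let $P$ be a comodule which is finitely generated and projective over $A$, and let $K \subseteq P$ be a finitely generated subcomodule. There is a finitely generated ideal $\cc \subseteq R$ with $K \subseteq \cc P$ and with the following property: if $P \otimes \kappa(\pp)$ is simple on $X_{\kappa(\pp)}$, then $\cc P/K$ is annihilated by an element of $R \setminus \pp$.
\end{lemma}

\begin{proof}
The image of the evaluation $K \otimes_A P^{\vee} \rightarrow A$ is a finitely generated invariant ideal. It therefore equals $\cc A$ for a finitely generated ideal $\cc \subseteq R$. A dual basis shows that $K \subseteq \cc P \cong \cc \otimes P$.

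Put $\kappa=\kappa(\pp)$ and suppose that $P \otimes \kappa$ is simple. Its endomorphism ring is $\kappa$, so the image of $K \otimes \kappa$ in $(\cc \otimes \kappa) \otimes P$ is $E \otimes P$ for a subspace $E \subseteq \cc \otimes \kappa$. Evaluating against $P^{\vee}$ gives $E \otimes A=(\cc \otimes \kappa) \otimes A$, by the definition of $\cc$. So $E=\cc \otimes \kappa$, and $Q=\cc P/K$ satisfies $Q \otimes \kappa=0$.

The annihilator of the finitely generated $A$-module $Q$ commutes with flat base change. It is thus invariant, and equals $\mathfrak{d}A$ for an ideal $\mathfrak{d} \subseteq R$. Choose a prime of $A$ lying over $\pp$. By Nakayama's lemma it is not in the support of $Q$, so $\mathfrak{d} \not\subseteq \pp$.
\end{proof}

\begin{lemma}\label{lemma:step}
Let $V$ be a finitely presentable comodule and let $a \in R$ be such that $V/aV$ is tame. Let
\[
0=F_0 \subseteq F_1 \subseteq \ldots \subseteq F_d=V[1/a]
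\]
be a filtration in $\QCoh(X_{R[1/a]})$ whose quotients $P_j=F_j/F_{j-1}$ are finitely generated and projective over $A[1/a]$. Let $\Sigma$ be the set of primes $\pp$ with $a \notin \pp$ for which all the $P_j \otimes \kappa(\pp)$ are simple on $X_{\kappa(\pp)}$. Suppose that $V/IV$ is tame for every ideal $I$ contained in no member of $\Sigma$. Then $V$ is tame.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:torsion}, it suffices to show that each $P=P_j$ is tame. Let $\overline{V}$ be the image of $V$ in $V[1/a]$, and let $W$ be the image of $\overline{V} \cap F_j$ in $P$. We note three properties of $W$.

First, $P/W$ is a subquotient of $V[1/a]/\overline{V}$, so it is tame by Lemma~\ref{lemma:torsion}. Second, $W$ is contained in a finitely generated $A$-submodule of $P$, namely the image of $\overline{V}$ under an $A$-linear retraction $V[1/a] \rightarrow F_j$ followed by $F_j \rightarrow P$. Third, $W/IW$ is tame if $I$ is contained in no member of $\Sigma$. Indeed, the filtration splits over $A$, so $P/IP$ is a subquotient of $(V/IV)[1/a]$. The latter is a colimit of copies of $V/IV$. Hence both outer terms of the exact sequence
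\[
\Tor_1^R(R/I,P/W) \rightarrow W/IW \rightarrow P/IP
\]
are tame.

Now let $K \subseteq P$ be a subcomodule which is finitely generated over $A$. Applying Lemma~\ref{lemma:content} over $R[1/a]$ to $K[1/a] \subseteq P$, we obtain an ideal $\cc=(c_1,\ldots,c_q)$ of $R[1/a]$. Put $M=\cc P/K$. The $c_i$ define an epimorphism $P^q \rightarrow M$. Let $M_0$ be the image of $W^q$, and let $I$ be the annihilator of $M_0$ in $R$. By the first property, $M/M_0$ is tame.

If $\pp \in \Sigma$, then $M[1/a]=\cc P/K[1/a]$ is annihilated by some $r \in R \setminus \pp$. By the second property, $a^kr \in I$ for some $k$, so $I \not\subseteq \pp$. Since $M_0$ is a quotient of $(W/IW)^q$, the third property shows that $M_0$ is tame. Thus $M$ is tame. The comodule $P/\cc P$ is acyclic by (c), so $P/K$ is acyclic.

Every subcomodule of $P$ is a directed union of finitely generated ones. Hence $P/K$ is acyclic for all subcomodules $K$. For $K' \subseteq K$, the long exact sequence associated to $0 \rightarrow K/K' \rightarrow P/K' \rightarrow P/K \rightarrow 0$ now shows that $K/K'$ is acyclic.
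\end{proof}

\begin{prop}\label{prop:tame}
Every finitely presentable comodule $V$ is tame.
\end{prop}

\begin{proof}
Let $V$ be generated by $n$ elements, and let $\ell(\pp) \leq n$ be the length of $V \otimes \kappa(\pp)$ in $\QCoh(X_{\kappa(\pp)})$. We fix $n$ and prove the following claim by descending induction on $m$, simultaneously for all $(R,X,x)$ satisfying $(\ast)$ and all such $V$.
\begin{quote}
If there is an element $b \in R$ such that $V/bV$ is tame and $\ell(\pp) \geq m$ whenever $b \notin \pp$, then $V$ is tame.
\end{quote}
The proposition is the case $m=0$, $b=1$. If $m>n$, then $b$ is nilpotent and the claim follows from (a). Assume the claim for $m+1$, and let $V$ and $b$ satisfy the hypothesis for $m$.

We begin by spreading out composition series. The field $\kappa(\pp)$ is the filtered colimit of the rings $(R/J)[1/f]$, where $J \subseteq \pp$ is finitely generated and $f \notin \pp$. A composition series of $V \otimes \kappa(\pp)$ amounts to a chain of epimorphisms between comodules which are projective of constant finite rank. These modules, their coactions and the epimorphisms are finitely presented data, so they descend to some stage of the colimit. For suitable $J$ and $f$, the comodule $V \otimes (R/J)[1/f]$ therefore has a filtration with $\ell(\pp)$ quotients, each projective of constant positive rank.

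The set $\{\mathfrak{q} \mid J \subseteq \mathfrak{q},\ f \notin \mathfrak{q}\}$ is open in the constructible topology of $\Spec R$, and $\Spec R[1/b]$ is compact in that topology. So finitely many of these sets, given by pairs $(J_i,f_i)$, cover $\Spec R[1/b]$, and each of the corresponding filtrations has at least $m$ quotients. Let $\Phi \subseteq R$ be a finite set containing $b$, all the $f_i$, and generators of all the $J_i$.

Suppose that $V$ is not tame. Choose a maximal subset $E \subseteq \Phi$ such that $V/(E)V$ is not tame. Note that $b \notin E$. By (b), we may replace $R$ by $R/(E)$ and $V$ by $V/(E)V$. Now $V$ is not tame, but $V/rV$ is tame for every $r \in \Phi \setminus E$. By (a), the product of the elements of $\Phi \setminus E$ is not nilpotent. So there is a prime $\pp$ containing none of them.

Since $b \notin \pp$, we have $J_i \subseteq \pp$ and $f_i \notin \pp$ for some $i$. The chosen generators of $J_i$ then lie in $E$, whereas $a=f_i$ does not. Consequently $V/aV$ is tame, and $V[1/a]$ has a filtration as in Lemma~\ref{lemma:step}, with $d \geq m$ quotients of constant positive rank.

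Every prime $\mathfrak{q} \notin \Sigma$ with $a \notin \mathfrak{q}$ satisfies $\ell(\mathfrak{q}) \geq d+1 \geq m+1$. So if $I$ is contained in no member of $\Sigma$, the claim for $m+1$ applies to $V/IV$ over $R/I$, with $a$ in place of $b$. It shows that $V/IV$ is tame. By Lemma~\ref{lemma:step}, $V$ is tame, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
One implication is Proposition~\ref{prop:necessary}. Let $O$ be $R$-simple, so that $A$ is faithfully flat over $R$. Freely adjoin to $A$ a root of every non-constant monic polynomial, and repeat this countably many times. The result is a faithfully flat $A$-algebra $R'$ whose residue fields are algebraically closed. By Proposition~\ref{prop:simple}, $X_{R'}$ satisfies $(\ast)$. By Lemma~\ref{lemma:gerbe}(ii), we may replace $X$ by $X_{R'}$.

Proposition~\ref{prop:tame} and (a) now show that every comodule is acyclic. By \eqref{eqn:cofree}, $B(x)$ is flat over $A$. The map $\Spec B(x) \rightarrow \Spec A$ is surjective, because all the fibers $X_{\kappa(\pp)}$ are gerbes. Hence $X$ is a gerbe by Lemma~\ref{lemma:gerbe}(iii).
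\end{proof}

\subsection{A counterexample}\label{section:counterexample}

We next show that the hypotheses of Theorems~\ref{thm:noetherian} and \ref{thm:general} cannot both be omitted.

\begin{thm}\label{thm:counterexample}
There are a $\Q$-algebra $R$, a flat affine group scheme $G=\Spec H$ over $R$, and a homomorphism $G \rightarrow \mathbb{G}_m$ with the following properties:
\begin{enumerate}
\item[(i)] The map $R[u^{\pm 1}] \rightarrow H$ is injective with $R$-flat cokernel, but it is not flat.
\item[(ii)] The geometric stack $[\mathbb{G}_m/G]$ has $R$-simple unit object, but it is not a gerbe over $R$.
\end{enumerate}
\end{thm}

The group $G$ is modeled on the group of $N$-th roots of unity for infinitely large $N$. To make sense of its comultiplication, we need a ring over which $N$-dimensional spaces are almost finitely generated, uniformly in $N$.

\begin{lemma}\label{lemma:rings}
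Put $n_j=2^{j+1}-1$. For each $N \geq 1$ there is a $\Q$-algebra $S_N$ with elements $\tau_0,\tau_1,\ldots$ such that $\tau_0 \neq 0$, $\tau_j=\tau_{j+1}^2$, and multiplication by $\tau_j$ on the free module $S_N^{\oplus N}$ factors through $S_N^{\oplus n_j}$.
\end{lemma}

\begin{proof}
Let $C$ be the $\Q$-algebra with basis $1,v_1,\ldots,v_N,w_1,\ldots,w_N,\varepsilon$, in which $v_iw_i=\varepsilon$ and all other products of basis elements different from $1$ vanish. The scalar $N \times N$ matrix $\varepsilon$ is the product of the column $(v_i)$ and the row $(w_i)$.

Let $C_j$ be the tensor product over $\Q$ of $n_j$ copies of $C$, and let $\delta_j \in C_j$ be the sum of the $n_j$ copies of $\varepsilon$. Then multiplication by $\delta_j$ on $C_j^{\oplus N}$ factors through $C_j^{\oplus n_j}$. Moreover
\[
\delta_j^{n_j}=n_j! \, \varepsilon \otimes \ldots \otimes \varepsilon \neq 0 \quad \text{and} \quad \delta_j^{n_j+1}=0.
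\]
So $\tau_j \mapsto \delta_j$ embeds $D_j=\Q[\tau_j]/(\tau_j^{n_j+1})$ in $C_j$. This embedding has a $D_j$-linear retraction, because $D_j$ is self-injective.

Let $D$ be the union of the $D_j$ along $\tau_j \mapsto \tau_{j+1}^2$. Let $S_N$ be the tensor product over $D$ of all the algebras $D \otimes_{D_j} C_j$. Each finite partial tensor product contains $D$ as a direct summand, so $D \rightarrow S_N$ is injective.
\end{proof}

For a family of $S_N$-modules $E_N$, we write $\langle E_N \rangle=\prod_N E_N \big/ \bigoplus_N E_N$. Our base ring is $R=\langle S_N \rangle$, with the elements $\tau_j$ defined componentwise.

We borrow some notions from almost ring theory; the functor $(-)_!$ and the algebras $H(\Lambda)$ below are instances of the functors $(-)_!$ and $(-)_{!!}$ of \cite[\S 2.2]{GABBER_RAMERO}. A map of $R$-modules is an \emph{almost isomorphism} if all the $\tau_j$ annihilate its kernel and cokernel. Let $\mm$ be the $R$-module with generators $e_0,e_1,\ldots$ and relations $e_j=\tau_{j+1}e_{j+1}$. It is a filtered colimit of copies of $R$, so the functor $M_!=\mm \otimes M$ is exact. It vanishes on modules annihilated by all the $\tau_j$.

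The assignment $e_j \mapsto \tau_j$ defines $\mu \colon \mm \rightarrow R$, and hence maps $\mu_M \colon M_! \rightarrow M$. Any two elements $e,e' \in \mm$ are multiples of a common $e_j$, so $\mu(e)e'=\mu(e')e$. It follows that $\tau_j z=e_j \otimes \mu_M(z)$ for $z \in M_!$, and that $\mu_{M_!}=(\mu_M)_!$. The first identity shows that $\mu_M$ is an almost isomorphism. Thus a map $\varphi$ is an almost isomorphism if and only if $\varphi_!$ is bijective. In particular, almost isomorphisms are stable under tensor products and have the two-out-of-three property.

We call $M$ \emph{firm} if $\mu_M$ is bijective. By the second identity, every $M_!$ is firm. Firm modules are closed under extensions and under tensoring with arbitrary modules, and an almost isomorphism between firm modules is bijective.

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
For a finitely generated free abelian group $\Lambda$, consider the $R$-algebra $P(\Lambda)=\langle S_N[\Lambda/N\Lambda] \rangle$. A finite subset $\Theta \subseteq \Lambda$ injects into $\Lambda/N\Lambda$ for all large $N$, so it is a basis of a direct summand $R^{\Theta}$ of $P(\Lambda)$. Hence the group algebra $R[\Lambda]$ is a subalgebra of $P(\Lambda)$. The formula
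\[
(a,z)(a',z')=\bigl(aa',\, az'+a'z+\mu(z)z'\bigr)
\]
makes $R[\Lambda] \oplus P(\Lambda)_!$ a commutative $R$-algebra. The pairs $(\mu(w),-w)$ with $w \in R[\Lambda]_!$ form an ideal, since multiplication by $(a',z')$ replaces $w$ by $a'w$. Let $H(\Lambda)$ be the quotient algebra. It is functorial in $\Lambda$, and there is an exact sequence
\[
0 \rightarrow R[\Lambda] \rightarrow H(\Lambda) \rightarrow Q(\Lambda) \rightarrow 0, \qquad Q(\Lambda)=\bigl(P(\Lambda)/R[\Lambda]\bigr)_! .
\]
This sequence shows that the algebra homomorphism $H(\Lambda) \rightarrow P(\Lambda)$ given by $(a,z) \mapsto a+\mu(z)$ is an almost isomorphism.

By Lemma~\ref{lemma:rings}, multiplication by $\tau_j$ on $P(\Z) \cong \langle S_N^{\oplus N} \rangle$ factors through $R^{n_j}$. Thus all the $\tau_j$ annihilate $\Tor_1^R(P(\Z),-)$. The same holds for the direct summands $P(\Z)/R^{\Theta}$ and for their filtered colimit $P(\Z)/R[\Z]$. Since $\mm$ is flat, we conclude that $\Tor_1^R(Q(\Z),-)=0$. So $Q(\Z)$ and $H=H(\Z)$ are flat over $R$.

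We claim that the canonical map
\[
\gamma \colon H(\Z) \otimes H(\Lambda) \rightarrow H(\Z \oplus \Lambda)
\]
is bijective. The map $\langle E_N \rangle \otimes \langle E'_N \rangle \rightarrow \langle E_N \otimes_{S_N} E'_N \rangle$ is natural in the family $E_N$, and it is bijective for $E_N=S_N^{\oplus n_j}$. By Lemma~\ref{lemma:rings}, it is therefore an almost isomorphism for $E_N=S_N^{\oplus N}$. So $P(\Z) \otimes P(\Lambda) \rightarrow P(\Z \oplus \Lambda)$ is an almost isomorphism, and hence so is $\gamma$. Moreover, $\gamma$ restricts to an isomorphism $R[\Z] \otimes R[\Lambda] \rightarrow R[\Z \oplus \Lambda]$. The quotient of the target by this submodule is $Q(\Z \oplus \Lambda)$. As $Q(\Z)$ is flat, the quotient of the source is an extension of $Q(\Z) \otimes H(\Lambda)$ by $R[\Z] \otimes Q(\Lambda)$. Both quotients are firm, which proves the claim.

Since also $H(0)=R$, the functor $H(-)$ preserves finite coproducts. The cogroup structure of $\Z$ given by the diagonal thus makes $H$ a Hopf algebra, with $R[\Z]=R[u^{\pm 1}]$ as a Hopf subalgebra. Let $\sigma \in P(\Z)$ be the class of the family $(1+u+\ldots+u^{N-1})_N$, and let $h \in H$ be the class of $(0,e_0 \otimes \sigma)$. Then $(u-1)h=0$. On the other hand $h \neq 0$, since its image in $P(\Z)$ is $\tau_0\sigma \neq 0$. As $u-1$ is not a zero-divisor in $R[u^{\pm 1}]$, this proves (i).

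Put $A=R[u^{\pm 1}]$. The stack $[\mathbb{G}_m/G]$ is presented by the flat Hopf algebroid $(A,A \otimes H)$, and the orbit algebra of the point $u \mapsto 1$ is $H$. So it is not a gerbe, by (i) and Lemma~\ref{lemma:gerbe}.

By (i), the map $L \otimes A \rightarrow L \otimes H$ is injective for every $R$-module $L$. Taking $L=A/J$, we see that a $G$-stable ideal $J \subseteq A$ is $\mathbb{G}_m$-stable. It is therefore graded, and so of the form $IA$. Taking $L=A/IA$, we see that the $G$-invariants of $A/IA$ are its $\mathbb{G}_m$-invariants $R/I$. Thus the unit object is $R$-simple.
\end{proof}

\subsection{Applications}\label{section:applications}

Our first application removes the resolution property from \cite[Proposition~4.2.1]{SCHAEPPI}.

\begin{cor}\label{cor:minimal}
Every minimal non-empty closed substack of a geometric stack is a gerbe over a field. Every non-empty geometric stack has such a substack.
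\end{cor}

\begin{proof}
These substacks correspond to the maximal proper invariant ideals $J \subseteq A$, which exist by Zorn's lemma if $A \neq 0$. The unit object of $(A/J,\Gamma/J\Gamma)$ is simple, so its endomorphism ring is a field $k$. This ring is the equalizer of $s$ and $t$, so the Hopf algebroid is defined over $k$, and Theorem~\ref{thm:noetherian} applies.
\end{proof}

The second application concerns morphisms $f \colon X \rightarrow Y$. We call $f$ a \emph{gerbe} if $X \times_Y \Spec C$ is a gerbe over $C$ for every morphism $\Spec C \rightarrow Y$. By Lemma~\ref{lemma:gerbe}, it suffices to check this for one faithfully flat morphism $\Spec C \rightarrow Y$. For morphisms induced by homomorphisms of flat affine group schemes, the next result is \cite[Proposition~2.21(a)]{DELIGNE_MILNE} over a field and \cite[Theorem~7.2]{HNS} over a noetherian ring. It applies in particular to every morphism of Adams stacks.

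\begin{cor}\label{cor:morphisms}
Let $f \colon X \rightarrow Y$ be a morphism of geometric stacks. Suppose that $X$ has enough finitely presentable sheaves, or that $Y$ admits a faithfully flat morphism from a noetherian affine scheme. Then $f$ is a gerbe if and only if $f^{\ast} \colon \QCoh(Y) \rightarrow \QCoh(X)$ is fully faithful and its essential image is closed under subobjects.
\end{cor}

\begin{proof}
Choose a faithfully flat morphism $U=\Spec C \rightarrow Y$, with $C$ noetherian in the second case. It is affine, so $U$ is the relative spectrum of an algebra $\ca{C} \in \QCoh(Y)$. The stack $X'=X \times_Y U$ is affine and faithfully flat over $X$. It is thus geometric, and it has enough finitely presentable sheaves if $X$ does. The functor $\Mod_C \rightarrow \QCoh(X')$ is the functor from $\ca{C}$-modules to $f^{\ast}\ca{C}$-modules induced by $f^{\ast}$.

Suppose that $f^{\ast}$ has the stated properties. Since it is strong monoidal, the induced functor on modules is fully faithful. An $f^{\ast}\ca{C}$-submodule of some $f^{\ast}L$ has underlying object of the form $f^{\ast}L'$, and by full faithfulness its module structure comes from one on $L'$. By Proposition~\ref{prop:simple}, the unit object of $X'$ is $C$-simple. So $X'$ is a gerbe over $C$, by Theorem~\ref{thm:general} or Theorem~\ref{thm:noetherian}.

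Conversely, let $f$ be a gerbe. By Propositions~\ref{prop:simple} and \ref{prop:necessary}, pullback along the base change of $f$ to each of the affine schemes $U$, $U \times_Y U$ and $U \times_Y U \times_Y U$ is fully faithful, with essential image closed under subobjects. By descent, $f^{\ast}$ is fully faithful, and a sheaf lies in its essential image as soon as its restriction to $X'$ comes from $\Mod_C$. Restriction to $X'$ is exact, so this condition passes to subobjects.
\end{proof}

\end{document}
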